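\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\gb}{\overline{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CH}{\mathbb{C}\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

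\begin{document}

\title[Renormalized volume for ACHE manifolds]{Renormalized volume and Euler characteristic\\ for ACHE manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an invariant renormalized volume, and prove a Gauss-Bonnet-Chern formula with an absolutely convergent integral, for all asymptotically complex hyperbolic Einstein ({\sc ache}) manifolds. From dimension $6$ on the formula contains a logarithm, and its analogue with polynomial terms is false. If the boundary is integrable, the volume can still be made invariant by an explicit polynomial correction.
\end{abstract}
\maketitle

\section{Introduction.}

The renormalized volume of an even-dimensional asymptotically {\sl real} hyperbolic Einstein manifold depends only on the metric \cite{Gra}. It is tied to the Euler characteristic by a formula due to Anderson \cite{And} in dimension $4$, and extended to higher dimensions in \cite{Alb,CQY,CKLTY}.

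Herzlich \cite{Her} treated asymptotically {\sl complex} hyperbolic Einstein ({\sc ache}) manifolds of dimension $4$. There the renormalized volume depends on a contact form at infinity. He showed that it becomes an invariant of the metric once the integral of a polynomial in the Webster curvature and torsion is added. He also showed that the Euler characteristic is a linear combination of this invariant and of the convergent integral of $|W|^2-\frac1{24}\Scal^2$.

The results available in higher dimensions need more structure. For K\"ahler-Einstein metrics, the volume expansion was studied by Seshadri \cite{Ses}. Invariants and Gauss-Bonnet-Chern formulas were obtained in \cite{BE,Mar16,Hir,HMM,Mar21,SMat} when the boundary carries a pseudo-Einstein contact form. Takeuchi \cite{Tak} defined a non-local $Q'$-curvature, which gives an invariant of {\sc ache} manifolds whose boundary has a contact form with zero $Q$-curvature. A general {\sc ache} metric has no complex structure, and its boundary is only partially integrable. Y.~Matsumoto \cite{Mat14,Mat16} found its formal asymptotics. He showed that the volume expansion has an extra term, proportional to the total CR $Q$-curvature, which is generically non-zero. This term vanishes for integrable boundaries by a theorem of Marugame \cite{Mar18}.

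\medskip

In this paper we extend Herzlich's theorem to all {\sc ache} manifolds. Let the dimension be $2m\geq4$ and let $\Ric=-\frac{m+1}2g$. We write $E\,dv$ for the Euler form and $\Delta=d^*d$. On $\CH^m$, the function $E$ is the constant $\kappa=(-1)^m(m+1)!/(4\pi)^m$. Set
\[ F=1-\frac E\kappa,\qquad Z=\prod_{k=1}^{m-1}\Bigl(1-\frac{\Delta}{k(m-k)}\Bigr)F,\qquad
N=\Bigl(\frac{Z^2+|dZ|^2+(\Delta Z)^2}{1+m^2}\Bigr)^{1/2}, \]
and
\[ \cZ=Z+\frac1{m^2}\,d^*(\log N\,dZ)\ \text{ where } N>0,\qquad \cZ=0\ \text{ where } N=0 .\]
Thus $\cZ$ is a local expression in the curvature of $g$, and it vanishes on $\CH^m$. In the statements below, a \emph{local invariant} is a universal polynomial in the Tanaka-Webster curvature and torsion and their derivatives, and $0\log0=0$. The other definitions are in Section~2.

\begin{theo}\label{theo1}
Let $(M,g)$ be an {\sc ache} manifold of dimension $2m\geq 4$ with boundary at infinity $X$. For each contact form $\eta$, the volume of large coordinate balls has an expansion
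\[ \vol B(r)=\sum_{k=1}^{m}c_ke^{kr}+Lr+V(\eta)+o(1). \]
There are local invariants $I$ and $T$, whose expressions depend only on $m$, such that
\[ \cV=V(\eta)+\int_X\Bigl(T+\frac1m\,I\log|I|\Bigr)d\mu \]
depends only on $g$. The function $\cZ$ is absolutely integrable, and
\[ \chi(M)=\kappa\Bigl(\cV-\int_M\cZ\,dv\Bigr). \]
\end{theo}

For $m=2$ one has $I=0$, and this is the formula of \cite{Her} (Remark~\ref{rem:four}). In general $I$ controls the dependence on the contact form.

\begin{cor}\label{cor1}
On any closed strictly pseudoconvex partially integrable CR manifold, $I$ is a pointwise CR invariant: if $\hat\eta=e^\Upsilon\eta$, then $\hat I=e^{-m\Upsilon}I$. Moreover $L=\int_XI\,d\mu$, so the total CR $Q$-curvature is the integral of a pointwise CR invariant. For an {\sc ache} metric,
\begin{equation}\label{anomaly}
V(\hat\eta)+\int_X\hat T\,d\hat\mu=V(\eta)+\int_XT\,d\mu+\int_X\Upsilon I\,d\mu .
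\end{equation}
\end{cor}

If the boundary is integrable, the volume can be made invariant without a logarithm. The metric need not be K\"ahler, and no pseudo-Einstein contact form is required. Let $\sigma_k$ be the $k$-th elementary symmetric function of the Levi curvatures of the coordinate sphere $S(r)$ in the formal model of $g$ (see Section~4). We write $\fp$ for the constant term as $r\to\infty$.

\begin{theo}\label{theo2}
Assume that $m\geq3$ and that the CR structure of $X$ is integrable. Then
\[ \cV_0=V(\eta)-\sum_{k=0}^{m-1}\frac{(-1)^k}{(k+1)(k+2)}\,\fp\int_{S(r)}\sigma_k\,dA \]
depends only on $g$. The correction to $V(\eta)$ is the integral over $X$ of a local invariant.
\end{theo}

Our last result explains the logarithms in Theorem~\ref{theo1}. A \emph{natural vector field} is a linear combination of contractions of products of the curvature and its covariant derivatives. For instance, $Z-F$ is the divergence of such a field.

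\begin{theo}\label{theo3}
Let $m\geq3$.
\begin{enumerate}
\item There are {\sc ache} metrics on the $2m$-ball for which no local invariant $T'$ makes $V(\eta)+\int_XT'\,d\mu$ independent of $\eta$.
\item For every natural vector field $Y$, there is a bounded strictly pseudoconvex domain in $\CC^m$ on which $F-\dive Y$, computed for the Cheng-Yau metric, is not absolutely integrable.
\end{enumerate}
\end{theo}

By (1), Herzlich's theorem with a polynomial boundary term holds for all {\sc ache} metrics only in dimension $4$. Part (2) concerns the integrands obtained from $F$ by integration by parts. We make no claim about other polynomial integrands for integrable boundaries.

Several ideas come from earlier work. The comparison with a formal model follows Biquard and Herzlich \cite{BH05}. A polynomial in the Laplacian is used to improve the decay of a curvature integrand by Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY} in the real case, where a convergent integral results directly. The proof of Theorem~\ref{theo2} combines the idea of Marugame's proof that $L=0$ with a residue version of Aubin's functional $J$ \cite{Aub}. The resulting formula resembles the $W$-volume of Krasnov and Schlenker \cite{KS}. The proof of Theorem~\ref{theo3} uses a linearized form of Fefferman's ambient invariants \cite{Fef79}.

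\section{Definitions and notations.}

Let $X$ be a closed manifold of dimension $2m-1$, with a contact form $\eta$, contact distribution $H$ and Reeb field $\xi$. Let $J$ be an almost complex structure on $H$ such that $\gamma=d\eta(\cdot,J\cdot)$ is a metric. This is a strictly pseudoconvex partially integrable CR structure. It has a Tanaka-Webster connection \cite{Mat14}, whose torsion includes the Nijenhuis tensor. Local invariants are formed from this connection by contractions with $\gamma$, $J$ and $\xi$. We put $d\mu=\eta\wedge d\eta^{m-1}/(m-1)!$.

On the end $]r_0,+\infty[\times X$, let
\[ g_0=dr^2+e^{2r}\eta^2+e^r\gamma , \]
and extend $J$ by $J\partial_r=e^{-r}\xi$. We write $O_\delta$ for a tensor which is $O(e^{-\delta r})$ together with all its covariant derivatives. Then $\nabla J=O_{1/2}$, and the curvature of $g_0$ is $R_0+O_{1/2}$, where $R_0$ is the curvature tensor of constant holomorphic sectional curvature $-1$ \cite{Biq}.

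An Einstein manifold $(M,g)$ is {\sc ache} if the complement of a compact set is such an end, and $g-g_0=O_\delta$ for some $\delta>0$. This condition is unchanged if $(\eta,r)$ is replaced by $(e^\Upsilon\eta,r-\Upsilon)$. We put $S(r)=\{r\}\times X$, and $B(r)$ is the compact domain that it bounds. We assume $M$ oriented; otherwise one uses densities.

Consider frames $(\partial_r,e^{-r}\xi,e^{-r/2}h_a)$, where $(h_a)$ is a local frame of $H$. A metric on the end is \emph{regular} if its components in these frames are smooth functions of $\rho=e^{-r/2}$ and of the point of $X$, up to $\rho=0$, where they agree with those of $g_0$. It is \emph{in normal form} if moreover $g=dr^2+g_r$.

Let $\cA$ be the space of tensors $e^rk$, where $k$ is a $J$-anti-invariant symmetric form on $H$, extended by zero on $\partial_r$ and $\xi$. Put $\Ein=\Ric+\frac{m+1}2g$. A regular metric is \emph{approximately Einstein} if $\Ein\in e^{-mr}\cA+O_{m+1/2}$ and the restriction of $\Ein$ to the span of $\partial_r$ and $\xi$ is $O_{m+1}$.

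\begin{theo}[{\cite[Theorem 0.1, \S1 and \S5]{Mat14}, see also \cite[\S2]{Mat16}}]\label{matsumoto}
A regular metric can be put in normal form relative to any contact form $e^\Upsilon\eta$, by a diffeomorphism inducing the identity on $X$. The new radial function is $r-\Upsilon+o(1)$.

Approximately Einstein metrics exist for every $(X,H,J)$. In normal form, their Taylor coefficients in $\rho$ of order at most $2m$ are given by tensor-valued local invariants, except for the $\cA$-component of the coefficient of $\rho^{2m}$.
\end{theo}

The \emph{formal model} $\gb$ attached to $\eta$ is this Taylor polynomial of degree $2m$, with the exceptional component set equal to zero. All its coefficients are local. For a symmetric form $h$, we denote by $h^+$ and $h^-$ its $J$-invariant and anti-invariant parts.

\begin{lem}\label{formal}
Let $f$ be a scalar contraction of the curvature of $\gb$, of $dr$ and of their covariant derivatives, or the density $e^{-mr}dv/(dr\,d\mu)$.
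\begin{enumerate}
\item There is an expansion $f\sim\sum_{k\in\mathbb N}f_ke^{-kr}$ whose coefficients are local invariants.
\item The coefficients $f_0,\dots,f_m$ do not change if $\gb$ is replaced by a regular metric in $\gb+e^{-mr}\cA+O_{m+1/2}$.
\item $\Ein(\gb)=O_m$ and $\Ein(\gb)^+=O_{m+1/2}$. If $k\in\cA$, then $\dive(e^{-mr}k)=O_{m+1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
In our frames, the Levi-Civita connection of $\gb$ differs from the Tanaka-Webster connection by a power series in $\rho$ with local coefficients. Hence $f$ has an expansion in powers of $\rho$ with local coefficients. Replacing $\eta$ by $t\eta$, with $t>0$ constant, translates $\gb$ by $\log t$ in the variable $r$. So it multiplies the coefficient of $\rho^j$ by $t^{-j/2}$. But a scalar local invariant of $t\eta$ is a Laurent polynomial in $t$. The odd powers of $\rho$ are therefore absent, which proves (1).

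Differentiating the components of a regular tensor along $e^{-r}\xi$ or $e^{-r/2}h_a$ gains a factor $\rho$ at least. Modulo $O_{m+1/2}$, a natural linear operator thus acts on $e^{-mr}\cA$ through a $U(m-1)$-equivariant algebraic map. The element $J|_H$ of $U(m-1)$ acts as $-1$ on $\cA$. It has no eigenvalue $-1$ on scalars, on $1$-forms or on $J$-invariant symmetric forms. An equivariant map from $\cA$ to any of these spaces is therefore zero, and (2) and (3) follow.
\end{proof}

We say that a metric $g$ on the end is \emph{adapted to $\eta$} if, for some $\eps\in\,]0,\frac14]$, the difference $h=g-\gb$ satisfies
\begin{equation}\label{adapted}
h=O_{m-1/4},\qquad h^+=O_{m+\eps},\qquad \dive h=O_{m+\eps}.
\end{equation}
An approximately Einstein metric in normal form is adapted, by Theorem~\ref{matsumoto} and Lemma~\ref{formal}. The next proposition needs no regularity at infinity.

\begin{prop}\label{gauge}
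Let $g$ be {\sc ache} and let $\eta$ be a contact form. There is a diffeomorphism $\psi$, asymptotic to the identity, such that $\psi^*g$ is adapted to $\eta$.
\end{prop}

\begin{proof}
We first impose the Bianchi gauge, as in \cite[\S I.4]{Biq}. Let $g_R$ be a cut-off interpolation between $g$ on $B(R)$ and $\gb$ outside $B(R+1)$. For small $\delta>0$, it tends to $g$ in the H\"older spaces of weight $\delta$ as $R\to\infty$. The map
\[ (Y,g')\longmapsto\bigl(-\dive_{g'}+\tfrac12d\tr_{g'}\bigr)\bigl((\exp Y)^*g\bigr) \]
vanishes at $(0,g)$, and its differential in the vector field $Y$ is $\nabla^*\nabla+\frac{m+1}2$. This operator is invertible in weight $\delta$ by the maximum principle. Take $g'=g_R$ with $R$ large. The implicit function theorem and elliptic regularity give $\psi=\exp Y$ such that $h=\psi^*g-\gb$ is $O_\delta$ and satisfies $\dive h=\frac12d\tr h$ near infinity.

The Einstein equation now reads
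\[ Ph:=(\nabla^*\nabla-2\mathring R)h=-2\Ein(\gb)+\Ein(\gb)*h+Q(h), \]
where $*$ is a contraction and $Q$ is at least quadratic in $h$ and its first two derivatives. The operator $P$ is Fredholm on the H\"older spaces of weight $\delta$ for all $0<\delta<m$, with kernel and cokernel independent of $\delta$ (\cite[Chapter I]{Biq}, see also \cite[\S1]{Mat20}). Hence $h=O_\delta$ and $Ph=O_{\delta'}$ imply $h=O_{\delta'}$ whenever $0<\delta<\delta'<m$. Since $h=O_\delta$ gives $Ph=O_{\min(2\delta,m)}$, finitely many iterations yield $h=O_{m-1/4}$.

The projection $h\mapsto h^+$ commutes with $P$ up to operators with $O_{1/2}$ coefficients. Lemma~\ref{formal}(3) then gives
\[ (\nabla^*\nabla-2\mathring R_0)h^+=O_{m+1/4}. \]
On $J$-invariant forms, $-2\mathring R_0$ acts by $m+1$ on the trace part and by $1$ on the trace-free part. By Kato's inequality, $(\Delta+1)|h^+|\leq Ce^{-(m+1/4)r}$ in the weak sense. On the other hand,
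\[ (\Delta+1)e^{-sr}=\bigl(1+s(m-s)+o(1)\bigr)e^{-sr}, \]
and $1+s(m-s)>0$ for $s=m+\eps$ with $\eps=\frac1{4m}$. The maximum principle and interior estimates give $h^+=O_{m+\eps}$. Hence $\tr h=O_{m+\eps}$, and the gauge condition gives $\dive h=O_{m+\eps}$.
\end{proof}

From now on we omit $\psi$. If $g$ is adapted, then $dv_g=(1+O_{m+\eps})\,dv_{\gb}$. By Lemma~\ref{formal}(1),
\[ dv_g=e^{mr}\Bigl(\sum_{k=0}^mv_ke^{-kr}+O_{m+\eps}\Bigr)dr\,d\mu . \]
Integration gives the volume expansion of Theorem~\ref{theo1}, with $L=\int_Xv_m\,d\mu$. Its constant term is the \emph{renormalized volume} $V(\eta)$. We shall see that it does not depend on the choice of $\psi$.

\section{Proof of Theorem \ref{theo1}.}

In this section $g$ is any metric on $M$ which is adapted to $\eta$. The Einstein equation is not used again.

\step{Step 1: the Euler form}
Let $g'$ be a metric on $M$ equal to $\gb$ near infinity. Put $h=g-g'$ and $g_t=g'+th$. The transgression formula gives
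\[ E(g)\,dv_g-E(g')\,dv_{g'}=d\beta,\qquad\beta=\int_0^1\beta_t\,dt, \]
where $\beta_t$ is the Hodge dual of a universal contraction of $\nabla h$ with $m-1$ copies of the curvature, all taken for $g_t$.

Near infinity we may replace the curvature by $R_0$ and $g_t$ by $\gb$, with an error $O_{m+1/4}$. What remains is a $U(m)$-equivariant linear map from $\nabla h$ to $1$-forms. It is a combination of $d\tr h$, $\dive h^+$, $\dive h^-$ and their images under $J$. All of these are $O_{m+\eps}$ by \eqref{adapted}. Thus $\beta=O_{m+\eps}$, and in particular
\begin{equation}\label{Ecomp}
E(g)=E(\gb)+O_{m+\eps}.
\end{equation}
The area of $S(r)$ is $O(e^{mr})$. The Gauss-Bonnet-Chern formula for $g'$ therefore gives
\begin{equation}\label{GBC}
\chi(M)=\int_{B(r)}E(g)\,dv_g+\int_{S(r)}\Pi\,dA+o(1).
\end{equation}
Here Chern's boundary integrand $\Pi$, a polynomial in the shape operator and the curvature, is computed for $\gb$, as is $dA$.

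\step{Step 2: the function $Z$}
We first work with $\gb$. By Lemma~\ref{formal}(1), $F=O_1$. For a function $\varphi$ on $X$,
\begin{equation}\label{indicial}
\Delta(\varphi e^{-kr})=k(m-k)\,\varphi e^{-kr}+O_{k+1/2}.
\end{equation}
So the $k$-th factor in the definition of $Z$ removes the term of order $e^{-kr}$ left by the previous factors. Half-integer orders never occur, again by Lemma~\ref{formal}(1). Hence $Z(\gb)=Ie^{-mr}+O_{m+1}$, which defines the local invariant $I$.

The operator $\Delta_g-\Delta_{\gb}$ has $O_{m-1/4}$ coefficients and is applied only to $O_1$ functions. Together with \eqref{Ecomp}, this shows that $\Delta^jF$ changes by $O_{m+\eps}$ when $\gb$ is replaced by $g$. Thus
\begin{equation}\label{Zexp}
Z=Ie^{-mr}+O_{m+\eps}
\end{equation}
for the metric $g$.

Write $Z=F-\Delta q(\Delta)F$, with $q$ a polynomial. Stokes' formula and \eqref{GBC} give
\[ \int_{B(r)}Z\,dv=\vol B(r)-\frac{\chi(M)}\kappa+\int_{S(r)}\Bigl(\frac\Pi\kappa+\partial_r\,q(\Delta)F\Bigr)dA+o(1), \]
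where the last integrand is computed for $\gb$. By Lemma~\ref{formal}(1), the quotient of this integrand (with $dA$) by $d\mu$ has an expansion in integer powers of $e^r$ with local coefficients. Let $T$ be its constant term.

By \eqref{Zexp}, the left-hand side equals $r\int_XI\,d\mu+\text{const}+o(1)$. So the growing exponentials on the right cancel, and we obtain $L=\int_XI\,d\mu$ and
\begin{equation}\label{intZ}
\int_{B(r)}Z\,dv=Lr+V(\eta)+\int_XT\,d\mu-\frac{\chi(M)}\kappa+o(1).
\end{equation}

\step{Step 3: integrability of $\cZ$}
Consider the sections
\[ w=\frac{(Z,dZ,\Delta Z)}{\sqrt{1+m^2}},\qquad w_0=\frac{(1,-m\,dr,0)}{\sqrt{1+m^2}} \]
of $\mathbb R\oplus T^*M\oplus\mathbb R$. Then $N=|w|$, and on $\{N>0\}$
\begin{equation}\label{cZ}
\cZ=Z+\frac1{m^2}\Bigl(\log N\,\Delta Z-\frac{\langle dN,dZ\rangle}N\Bigr).
\end{equation}
Since $|dN|\leq|\nabla w|$ and $|Z|+|dZ|+|\Delta Z|\leq CN$, the function $\cZ$ is locally bounded.

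Put $\theta=e^{-(m+\eps)r}$. By \eqref{Zexp} and \eqref{indicial},
\[ dZ=-mZ\,dr+O_{m+\eps},\qquad\Delta Z=O_{m+\eps}. \]
Hence $w=Zw_0+O_{m+\eps}$ and $\nabla w=-m\,dr\otimes w+Z\nabla w_0+O(\theta)$. As $|w_0|^2=1+O_{m-1/4}$ and $|Z|\leq CN$, we have
\[ \langle Z\nabla w_0,w\rangle=Z^2\langle\nabla w_0,w_0\rangle+O(N\theta)=O(N\theta). \]
It follows that $dN=-mN\,dr+O(\theta)$ on $\{N>0\}$. Using $|dZ|\leq CN$, we get
\[ \frac{\langle dN,dZ\rangle}N=-m\langle dr,dZ\rangle+O(\theta)=m^2Z+O(\theta), \]
uniformly, even near the zeros of $N$. Moreover $|\Delta Z|\leq C\min(N,\theta)$ and $N\to0$, so $\log N\,\Delta Z=O(r\theta)$. The two terms in $Z$ cancel in \eqref{cZ}. Thus $\cZ=O(r\theta)$, which is integrable.

\step{Step 4: the integral of $\cZ$}
Apply Stokes' formula to $\frac12\log(N^2+s^2)\,dZ$ on $B(r)$. The integrands are bounded uniformly in $s\in\,]0,1[$, and they vanish where $N=0$. Letting $s\to0$ gives
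\[ \int_{B(r)}(\cZ-Z)\,dv=-\frac1{m^2}\int_{S(r)}\log N\;\partial_\nu Z\,dA_g , \]
where $\nu$ is the outer unit normal. As $r\to\infty$,
\[ e^{mr}N\to|I|,\qquad e^{mr}\partial_\nu Z\to-mI,\qquad e^{-mr}dA_g\to d\mu, \]
uniformly and at an exponential rate. Write $\log N=-mr+\log(e^{mr}N)$. The function $(a,b)\mapsto a\log b$ is continuous on $\{|a|\leq Cb\}$, so
\begin{equation}\label{intlog}
\int_{B(r)}(\cZ-Z)\,dv=-r\int_XI\,d\mu+\frac1m\int_XI\log|I|\,d\mu+o(1).
\end{equation}
Adding \eqref{intZ} and \eqref{intlog}, we find
\begin{equation}\label{main}
V(\eta)+\int_X\Bigl(T+\frac1mI\log|I|\Bigr)d\mu=\frac{\chi(M)}\kappa+\int_M\cZ\,dv .
\end{equation}
The right-hand side depends only on $(M,g)$. Hence $V(\eta)$ is independent of the diffeomorphism in Proposition~\ref{gauge}, and $\cV$ is independent of $\eta$. This proves Theorem~\ref{theo1}.\qed

\begin{proof}[Proof of Corollary \ref{cor1}]
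Take an approximately Einstein metric on the end. Its normal forms relative to $\eta$ and $\hat\eta$ are both adapted, and $\hat r=r-\Upsilon+o(1)$. By \eqref{Zexp}, $\hat I=e^{-m\Upsilon}I$. The identity $L=\int_XI\,d\mu$ needs no filling, since Step~2 can be carried out on $[r_1,r]\times X$. The coefficient $L$ is a non-zero multiple of the total $Q$-curvature \cite{Mat16}. Finally,
\[ \hat I\log|\hat I|\,d\hat\mu=(I\log|I|-m\Upsilon I)\,d\mu , \]
so \eqref{anomaly} follows from \eqref{main}. This last argument applies to any metric that has adapted gauges for both $\eta$ and $\hat\eta$.
\end{proof}

\begin{rem}\label{rem:four}
For $m=2$ one has $\kappa=\frac3{8\pi^2}$ and $F=-\frac13\bigl(|W|^2-\frac1{24}\Scal^2\bigr)$. This function decays faster than $e^{-2r}$ by \cite{BH05}. So $I=0$ and $\int\cZ=\int Z=\int F$. Theorem~\ref{theo1} then gives back the formula of \cite{Her}, whose invariant is $\frac32\cV$.
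\end{rem}

\section{Proof of Theorem \ref{theo2}.}

We first define $\sigma_k$. Let $\gb$ be the formal model. Let $J_r$ be the almost complex structure which is parallel along the radial geodesics and asymptotic to $J$. Let $A$ be the compression of the shape operator of $S(r)$ to the orthogonal complement of $\partial_r$ and $J_r\partial_r$. The \emph{Levi curvatures} of $S(r)$ are the $m-1$ eigenvalues of the Hermitian endomorphism $A-J_rAJ_r$. They tend to $1$ at infinity. The function $\sigma_k$ is their $k$-th elementary symmetric function, with $\sigma_0=1$.

In our frames $\nabla_{\partial_r}=\partial_r+O(\rho)$. So each Taylor coefficient of $J_r$ is a polynomial in the coefficients of the metric of at most the same order. The proof of Lemma~\ref{formal}(1) and (2) therefore applies to $\sigma_k$. In particular $\fp\int_{S(r)}\sigma_k\,dA$ is the integral of a local invariant. It can be computed with any approximately Einstein metric in normal form.

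\step{Step 1: reduction to a K\"ahler metric}
As $X$ is integrable and of dimension at least $5$, it bounds a strictly pseudoconvex domain $\Omega$ in a complex manifold \cite{BdM,HL,Lem}. Normalize $d^c$ by $dd^c=2i\partial\bar\partial$. Fefferman's approximate solution of the Monge-Amp\`ere equation \cite{Fef76} can be globalized as a density (see \cite{HMM}). It gives a K\"ahler form $\omega$ near $X$, locally equal to $-dd^c\log\rho_0$ for smooth defining functions $\rho_0$. The associated metric $g_K$ is regular \cite[\S1]{Mat14} and satisfies $\Ein=O_{m+1}$. We extend it arbitrarily to a Riemannian metric on $\Omega$.

Let $r$ be the radial function of the normal form of $g_K$ relative to $\eta$. Then $e^{-r}$ is a smooth defining function of $\Omega$. Indeed, if $e^{-r}=e^{\varphi}\rho_0$, the equation $|dr|^2=1$ divided by $\rho_0$ is a smooth non-characteristic first order equation for $\varphi$ (see \cite{Ses}). The complex structure of $\Omega$ is parallel, so it is the structure $J_r$ of $g_K$.

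Formula \eqref{anomaly} holds for both $g$ and $g_K$. Hence $V(\hat\eta)-V(\eta)$ is the same for the two metrics, and it suffices to prove the theorem for $g_K$.

\step{Step 2: a residue functional}
Let $x$ be any smooth defining function of $\Omega$ and $u=-\log x$. Let $\alpha$ be a top degree form with a pole of finite order along $X$. We denote by $\Res\alpha$ and $\fp_u\alpha$ the coefficient of $R$ and the constant term in the expansion of $\int_{\{u<R\}}\alpha$. They are also the residue and the constant term at $z=0$ of the meromorphic continuation of $\int x^z\alpha$.

The residue is independent of $x$ and depends only on $\alpha$ near $X$. It vanishes on forms that are smooth up to $X$. By Stokes' formula it also vanishes on differentials of forms with poles of finite order.

Let $u$ vary in the direction of a function $\varphi$ smooth up to $X$, and denote the derivative by a dot. Put
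\[ a_j=\Res\bigl(\varphi\,(dd^cu)^j\wedge\omega^{m-j}\bigr),\qquad
K_j=\Res\bigl(du\wedge d^cu\wedge(dd^cu)^{j-1}\wedge\omega^{m-j}\bigr). \]
The derivative of $x^z$ is $-z\varphi x^z$. Hence the derivative of $\fp_u(dv)$ is $-a_0/m!$.

For a closed form $\Phi$ of type $(m-1,m-1)$, we have
\[ \Res(du\wedge d^c\varphi\wedge\Phi)=\Res(d\varphi\wedge d^cu\wedge\Phi)=-\Res(\varphi\,dd^cu\wedge\Phi). \]
For a closed form $\Psi$ of type $(m-2,m-2)$, differentiating $d^c\varphi\wedge du\wedge d^cu\wedge\Psi$ gives
\[ \Res(dd^c\varphi\wedge du\wedge d^cu\wedge\Psi)=\Res(du\wedge d^c\varphi\wedge dd^cu\wedge\Psi). \]
These identities show that $\dot K_j=-2a_j-(j-1)a_j=-(j+1)a_j$.

The form $\omega-dd^cu$ is smooth up to $X$. Therefore
\[ 0=\Res\bigl(\varphi\,(\omega-dd^cu)^m\bigr)=\sum_{j=0}^m(-1)^j\binom mja_j . \]
It follows that the derivative of
\begin{equation}\label{aubin}
\fp_u(dv)+\frac1{m!}\sum_{j=1}^m\frac{(-1)^j}{j+1}\binom mjK_j
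\end{equation}
vanishes. Any two choices of $u$ are joined by a segment, so \eqref{aubin} is independent of $u$.

\step{Step 3: evaluation}
Take $u=r$, so that $\fp_u(dv)=V(\eta)$. We have $|dr|=1$, and
\[ dd^cr(v,J_rv')=\nabla dr(v,v')+\nabla dr(J_rv,J_rv'). \]
So the eigenvalues of $dd^cr$ on the complex tangent space of $S(r)$ are the Levi curvatures. Hence
\[ dr\wedge d^cr\wedge(dd^cr)^k\wedge\omega^{m-1-k}=k!\,(m-1-k)!\,\sigma_k\,dr\wedge dA , \]
and $K_{k+1}=k!\,(m-1-k)!\,\fp\int_{S(r)}\sigma_k\,dA$. With these values, \eqref{aubin} is exactly $\cV_0$.\qed

\begin{rem}
The difference $\cV-\cV_0$ is an integral over $X$ that depends only on the CR structure. Since $L=0$ here, \eqref{intZ} is also a Gauss-Bonnet-Chern formula in which every term is polynomial. Its interior integral is the limit of $\int_{B(r)}Z\,dv$, which in general converges only conditionally, by Theorem~\ref{theo3}(2).
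\end{rem}

\section{Proof of Theorem \ref{theo3}.}

We begin with (1). On a closed contact manifold of dimension at least $5$, the total $Q$-curvature is non-zero for an open dense set of partially integrable structures \cite{Mat16}. Every such structure close to the standard one on $S^{2m-1}$ is the boundary at infinity of an {\sc ache} metric on the ball \cite{Biq}. So there are {\sc ache} metrics on the ball with $L\neq0$. For a constant $t>0$ we have $V(t\eta)=V(\eta)+L\log t$. The integral of a local invariant of $t\eta$ is a Laurent polynomial in $t$, so it cannot cancel $L\log t$. This proves (1).

For (2), we fix $Y$ and study the quadratic part of $G=F-\dive Y$ at the complex hyperbolic metric.

\step{Step 1: invariant theory}
Let $\cH_{pq}$ be the $U(m)$-module of symmetric trace-free tensors with $p$ holomorphic and $q$ antiholomorphic indices. These modules are irreducible and pairwise inequivalent. On a K\"ahler manifold and for $p,q\geq2$, let $\Theta_{pq}\in\cH_{pq}$ be the symmetric trace-free part of $\nabla^{p-2}\overline\nabla{}^{q-2}R$.

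Suppose that $\Ric=-\frac{m+1}2g$. By the Bianchi and Ricci identities and induction on the order, every derivative of $R$ is an equivariant polynomial in the $\Theta_{pq}$. Thus $Y$ is such a polynomial. It has no constant or linear term, by Schur's lemma. By Pieri's rule, the $(1,0)$-component of its quadratic part is a linear combination of the contractions $\Theta_{pq}\cdot\Theta_{q,p+1}$, with $p,q\geq2$, that leave one index free.

Next, let $\Theta=\Theta_{22}=R-R_0$ and $\ell=-\omega/4\pi$. The total Chern form of $R$ is $\sum_kc_k(\Theta)(1+\ell)^{m+1-k}$ (see \cite{BE,Mar21}), so
\[ E\,dv=\sum_{k=0}^m(m+1-k)\,c_k(\Theta)\wedge\ell^{m-k}. \]
Here $c_1(\Theta)=0$, and $c_2(\Theta)\wedge\omega^{m-2}$ is a non-zero multiple of $|\Theta|^2dv$. So $F$ is a non-zero multiple of $|\Theta|^2$, up to terms of degree at least $3$.

\step{Step 2: linearization}
Let $\varrho$ be a Hermitian form of signature $(1,m)$ on $\CC^{m+1}$, so that $\CH^m=\{\varrho>0\}/\CC^*$. We contract indices with the flat metric $-\varrho$, whose Laplacian is $\Box$. Let $f$ be a real function on an open cone, with $f(\lambda\zeta)=|\lambda|^2f(\zeta)$ and $\Box f=0$. The potential $\varrho+tf$ solves the Monge-Amp\`ere equation to first order in $t$. Let $\dot\Theta_{pq}$ be the derivative of $\Theta_{pq}$ at $t=0$ for the metric $-dd^c\log(\varrho+tf)$. Let $G_2(f)$ be the quadratic part of $G$, evaluated on the $\dot\Theta_{pq}$.

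Put $D_{pq}=\partial^p\bar\partial^qf$. Let $U=U^A\partial_A$ be the contraction $D_{pq}\cdot D_{q,p+1}$, with its free index raised. For $p,q\geq2$, define
\[ S_{pq}=S_{qp}=\varrho^{p+q-2}\,D_{pq}\cdot D_{qp},\qquad W_{pq}=\varrho^{p+q-1}U . \]
By homogeneity these descend to a real function and a $(1,0)$-vector field on $\CH^m$. The equation $\Box f=0$ and Euler's identity give
\[ \partial_AU^A=D_{p+1,q}\cdot D_{q,p+1},\qquad U\varrho=(p-1)\,D_{pq}\cdot D_{qp}. \]
The volume form of $\CH^m$ lifts to $\varrho^{-m-1}$ times Lebesgue measure. Hence
\begin{equation}\label{divW}
\dive W_{pq}=S_{p+1,q}-(p-1)(m+2-p-q)\,S_{pq}.
\end{equation}

We now compare these tensors with those of Step~1. By homogeneity of $\CH^m$, it is enough to work at the point $(1,0)$, in coordinates where $\varrho=|\zeta_0|^2-|\zeta'|^2$. Let $f_{pq}\in\cH_{pq}$ be the trace-free part of the restriction of $D_{pq}$ to the $\zeta'$-directions. At this point $\partial_0D_{pq}=(1-p)D_{pq}$ and $\bar\partial_0D_{pq}=(1-q)D_{pq}$. The trace of $\partial\bar\partial D_{pq}$ over the $\zeta'$-directions is therefore $(1-p)(1-q)D_{pq}$. This has two consequences.

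First, the $f_{pq}$ determine the jet of $f$. By Schur's lemma, $\dot\Theta_{pq}$ is a constant multiple of $f_{pq}$. For $p=q=2$ the constant is non-zero, by the formula for the curvature in terms of a potential.

Second, for $p,q\geq2$, the tensor $D_{pq}$ is the sum of $f_{pq}$ and of terms linear in the $f_{p'q'}$ with $p',q'\geq2$ and $p'+q'<p+q$. The reason is that the factors $1-p$ and $1-q$ vanish at $p=1$ and $q=1$. Thus $S_{22}=|f_{22}|^2$. Also $W_{pq}$ equals $f_{pq}\cdot f_{q,p+1}$ plus a combination of contractions of the same kind and of lower order. So the $W_{pq}$ span the same space as these contractions.

By Step~1, there are constants $a\neq0$ and finitely many real constants $b_{pq}$, independent of $f$, such that
\[ G_2(f)=a\,S_{22}+\sum_{p,q\geq2}b_{pq}\dive W_{pq}. \]
Substituting \eqref{divW}, we write this as $\sum_{p\geq q\geq2}a_{pq}S_{pq}$. Define
\[ \lambda_{pq}=\frac{(p-2)!\,(q-2)!}{(m+2-p-q)!}\ \text{ if }p+q\leq m+2,\qquad\lambda_{pq}=0\ \text{ otherwise}. \]
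These numbers are symmetric, and $\lambda_{p+1,q}=(p-1)(m+2-p-q)\lambda_{pq}$. So the right-hand side of \eqref{divW} vanishes when each $S_{pq}$ is replaced by $\lambda_{pq}$. Hence $\sum a_{pq}\lambda_{pq}=a\lambda_{22}\neq0$. \emph{We can therefore fix $(p,q)$ with $a_{pq}\neq0$ and $p+q\leq m+2$.}

\step{Step 3: a family of domains}
Take Siegel coordinates:
\[ \varrho=\operatorname{Im}(\zeta_m\bar\zeta_0)-\sum_{j=1}^{m-1}|\zeta_j|^2,\qquad z_j=\zeta_j/\zeta_0\quad(1\leq j\leq m-1),\qquad \tau=\zeta_m/\zeta_0 . \]
Since $m\geq3$, we may take $f=|\zeta_0|^2\operatorname{Re}(z_1^p\bar z_2^q)$, which satisfies $\Box f=0$. In a contraction, $\partial_0$ is paired with $\bar\partial_m$, and $f$ is independent of $\zeta_m$. So at $\zeta_0=1$,
\[ S_{p'q'}=\varrho^{p'+q'-2}\,|\partial_z^{p'}\bar\partial_z^{q'}f|^2 . \]
On the half-line $z=0$, $\tau=iy$, $y>0$, this vanishes unless $\{p',q'\}=\{p,q\}$. Hence, on this half-line,
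\begin{equation}\label{axis}
G_2(f)=c\,y^{p+q-2},\qquad c\neq0,\quad p+q-2\leq m .
\end{equation}

Let $x_t=\varrho+tf$ in the chart $\zeta_0=1$. Cutting off $f$ and applying the Cayley transform, we get for small $t$ a bounded strictly pseudoconvex domain $\Omega_t$ which is given by $x_t>0$ near the origin. Fefferman's algorithm \cite{Fef76}, started from $x_t$, produces a defining function $x_t(1+O(t^2))$ that depends smoothly on $t$. Let $G_t$ be the expression of $G$ in terms of the $\Theta_{p'q'}$, evaluated on the K\"ahler metric with this potential. It is a smooth function of $(t,\sqrt{x_t},z,\operatorname{Re}\tau)$ up to the boundary, and $G_t=t^2G_2(f)+O(t^3)$ at interior points.

By \cite{CY,LM}, the Cheng-Yau metric of $\Omega_t$ differs from this metric by $O_{m+1/2}$. Its function $G$ is therefore $G_t+O(x_t^{m+1/2})$. Suppose that it is absolutely integrable for all small $t$. The volume form is comparable to $x_t^{-m-1}$ times Lebesgue measure. So the Taylor coefficients of $G_t$ in $\sqrt{x_t}$ of order at most $2m$ vanish along the boundary near the origin, and $G_t$ is $x_t^{m+1/2}$ times a smooth function of the same variables.

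On our half-line, $x_t=y$ for all $t$. Differentiating twice at $t=0$ gives $G_2(f)=O(y^{m+1/2})$. This contradicts \eqref{axis}.\qed

\begin{rem}
Taking $G=Z$ in Theorem~\ref{theo3}(2) and using \eqref{Zexp}, we see that for $m\geq3$ the CR invariant $I$ is not identically zero on boundaries of domains in $\CC^m$, although its integral vanishes there. Step~3 needs two variables $z_1$ and $z_2$, which is why the argument does not apply in real dimension $4$.
\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{Alb} P.~Albin, \emph{Renormalizing curvature integrals on Poincar\'e-Einstein manifolds}, Adv. Math. 221 (2009).
\bibitem{And} M.~T.~Anderson, \emph{$L^2$ curvature and volume renormalization of AHE metrics on 4-manifolds}, Math. Res. Lett. 8 (2001).
\bibitem{Aub} T.~Aubin, \emph{R\'eduction du cas positif de l'\'equation de Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e}, J. Funct. Anal. 57 (1984).
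\bibitem{Biq} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).
\bibitem{BH05} O.~Biquard and M.~Herzlich, \emph{A Burns-Epstein invariant for ACHE 4-manifolds}, Duke Math. J. 126 (2005).
\bibitem{BdM} L.~Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy-Riemann induites formelles}, S\'eminaire Goulaouic-Lions-Schwartz (1974--75).
\bibitem{BE} D.~Burns and C.~L.~Epstein, \emph{Characteristic numbers of bounded domains}, Acta Math. 164 (1990).
\bibitem{CKLTY} J.~S.~Case, A.~Khaitan, Y.-J.~Lin, A.~J.~Tyrrell and W.~Yuan, \emph{Computing renormalized curvature integrals on Poincar\'e-Einstein manifolds}, arXiv:2404.11319.
\bibitem{CQY} S.-Y.~A.~Chang, J.~Qing and P.~Yang, \emph{On the renormalized volumes for conformally compact Einstein manifolds}, arXiv:math/0512376.
\bibitem{CY} S.~Y.~Cheng and S.~T.~Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).
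\bibitem{Fef76} C.~Fefferman, \emph{Monge-Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103 (1976).
\bibitem{Fef79} C.~Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. 31 (1979).
\bibitem{Gra} C.~R.~Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo Suppl. 63 (2000).
\bibitem{HL} F.~R.~Harvey and H.~B.~Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. 102 (1975).
\bibitem{Her} M.~Herzlich, \emph{A remark on renormalized volume and Euler characteristic for ACHE 4-manifolds}, Differential Geom. Appl. 25 (2007).
\bibitem{Hir} K.~Hirachi, \emph{Q-prime curvature on CR manifolds}, arXiv:1302.0489.
\bibitem{HMM} K.~Hirachi, T.~Marugame and Y.~Matsumoto, \emph{Variation of total Q-prime curvature on CR manifolds}, arXiv:1510.03221.
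\bibitem{KS} K.~Krasnov and J.-M.~Schlenker, \emph{On the renormalized volume of hyperbolic 3-manifolds}, Comm. Math. Phys. 279 (2008).
\bibitem{LM} J.~Lee and R.~Melrose, \emph{Boundary behaviour of the complex Monge-Amp\`ere equation}, Acta Math. 148 (1982).
\bibitem{Lem} L.~Lempert, \emph{Algebraic approximations in analytic geometry}, Invent. Math. 121 (1995).
\bibitem{Mar16} T.~Marugame, \emph{Renormalized Chern-Gauss-Bonnet formula for complete K\"ahler-Einstein metrics}, arXiv:1309.2766.
\bibitem{Mar18} T.~Marugame, \emph{Some remarks on the total CR $Q$ and $Q'$-curvatures}, SIGMA 14 (2018).
\bibitem{Mar21} T.~Marugame, \emph{Renormalized characteristic forms of the Cheng-Yau metric and global CR invariants}, arXiv:1912.10684.
\bibitem{SMat} S.~Matsumoto, \emph{Secondary characteristic classes in CR geometry}, arXiv:2608.01859.
\bibitem{Mat14} Y.~Matsumoto, \emph{Asymptotics of ACH-Einstein metrics}, J. Geom. Anal. 24 (2014), arXiv:1009.4163.
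\bibitem{Mat16} Y.~Matsumoto, \emph{GJMS operators, $Q$-curvature, and obstruction tensor of partially integrable CR manifolds}, Differential Geom. Appl. 45 (2016), arXiv:1402.4110.
\bibitem{Mat20} Y.~Matsumoto, \emph{Deformation of Einstein metrics and $L^2$ cohomology on strictly pseudoconvex domains}, arXiv:1603.02216.
\bibitem{Ses} N.~Seshadri, \emph{Volume renormalization for complete Einstein-K\"ahler metrics}, arXiv:math/0404455.
\bibitem{Tak} Y.~Takeuchi, \emph{$Q$-prime curvature and scattering theory on strictly pseudoconvex domains}, arXiv:1601.02419.
\end{thebibliography}

\end{document}
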